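\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ko}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\EE}{\mathcal E}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Cup products and the toral rank conjecture]{Cup products, Massey products and the toral rank conjecture}
\author{Claude}
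\date{Autonomous unpublished manuscript}

\begin{abstract}
If a torus $T^r$ acts freely on a finite complex $X$, then the Leray--Serre spectral sequence of the Borel construction is multiplicative, begins with $H^*(BT^r)\otimes H^*(X)$ and has a finite-dimensional limit. Halperin's toral rank conjecture predicts that $\dim H^*(X;\Q)\ge 2^r$. We show that the conjecture is false as a statement about multiplicative spectral sequences. There is a constant $\gamma<2$ such that, for all large $r$, a spectral sequence with these properties exists for a closed 2-connected manifold $X$ of total Betti number at most $\gamma^r$. The same holds for Carlsson's conjecture on $(\Z/p)^r$-actions at all large primes. The examples are obtained by twisting the Koszul model of a moment-angle complex over an algebra in which the relevant cup products vanish and Massey products do not. We also show that the resulting modules have no unital product on the cochain level, so the topological conjecture is not settled here.
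\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that cup products alone cannot account for the toral rank conjecture. This conjecture of Halperin~\cite{Hal} says that a finite complex $X$ with an almost free action of the torus $T^r$ satisfies $\dim H^*(X;\Q)\ge 2^r$. Carlsson's conjecture~\cite{Car} is the same inequality for free $(\Z/p)^r$-actions and coefficients in $\F_p$.

For subtori of the standard torus acting on a moment-angle complex $\zk$ the inequality was proved by Ustinovskii~\cite{Ust} and by Cao and L\"u~\cite{CL}. These spaces can be far from formal: Limonchenko~\cite{Lim} constructed higher Massey products in moment-angle manifolds over 2-truncated cubes. Their equivariant cochains, however, are governed by an ordinary module, the face ring. In the same spirit, Walker's theorem~\cite{Wal} on Betti numbers of modules gives the conjecture when the orbit space is formal, see~\cite{AZ}. VandeBogert~\cite{VdB} has recently proved Carlsson's conjecture for $p=2$ by an argument that applies to arbitrary differential graded (dg) modules.

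No such argument exists in other characteristics, because Iyengar and Walker~\cite{IW} found dg modules over $H^*(BT^r)$ with nonzero finite-dimensional cohomology and rank less than $2^r$. Their examples are ruled out in topology by the Leibniz rule. Indeed, in these modules all $r$ generators of $H^2(BT^r)$ are transgressions of classes of degree one. In a multiplicative spectral sequence the $2^r$ products of such classes would be linearly independent. For $(\Z/p)^r$-actions, R\"uping and Stephan~\cite{RS} excluded the examples by proving the Leibniz rule for a different spectral sequence. It is therefore natural to ask whether the conjecture follows from the multiplicative Leray--Serre spectral sequence of the Borel fibration. This approach is discussed in~\cite[\S1]{Han}, and the role of products is studied in~\cite{Pup}.

We prove that it does not (Theorem~\ref{main}). There are multiplicative spectral sequences with $E_2=H^*(BT^r)\otimes H^*(X)$ and finite-dimensional $E_\infty$ in which $X$ is a closed 2-connected manifold and $\dim H^*(X)$ is exponentially smaller than $2^r$. The saving in rank comes from the Lefschetz operators of~\cite{IW}. The new point is that arbitrarily many of these operators can be made compatible with the Leibniz rule at the cost of a factor which is only cubic in $r$. Each operator saves a factor of order $\sqrt r$, so seven of them suffice.

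Our result is not a counterexample to Halperin's conjecture itself. We show in Proposition~\ref{nonreal} that the modules constructed here do not come from spaces. The obstruction lies on the cochain level, and the Leibniz rule in the spectral sequence does not detect it.

Let $\ko$ be a field of characteristic different from $2$. We write
$$
R=\ko[t_1,\ldots,t_r]=H^*(BT^r;\ko),\quad |t_a|=2,\qquad \mm=(t_1,\ldots,t_r).
$$
A \emph{form of order $c$} is a homogeneous polynomial of cohomological degree $2c$. Brackets $[\,,]$ denote graded commutators of operators.

\begin{defi}
Let $H$ be a connected finite-dimensional graded commutative algebra. A \emph{toral spectral sequence of rank $r$} for $H$ is a first quadrant cohomological spectral sequence of algebras such that $E_2^{p,q}=R^p\otimes H^q$ as a bigraded algebra and $\dim E_\infty<\infty$.
\end{defi}

Here every differential is a derivation, and each page is the cohomology algebra of the preceding one. An almost free $T^r$-action on a connected finite complex $X$ gives such a spectral sequence for $H^*(X;\Q)$.

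A dg $R$-module $(M,D)$ is \emph{finite free} if it is free of finite rank as a graded module, and \emph{minimal} if moreover $DM\subset\mm M$. Its \emph{fibre} is the complex $\overline M=M/\mm M$. We use two standard results. The first is proved by Gaussian elimination, cf.~\cite[Appendix~B]{AP}.

\begin{prop}\label{minimal}
Every finite free dg $R$-module $M$ is the direct sum of a contractible dg module and a minimal dg module $M_{\min}$. One has $M_{\min}/\mm M_{\min}=H(\overline M)$.
\end{prop}

The second belongs to the representation theory of the symplectic group, see~\cite[Lectures 17 and 24]{FH}.

\begin{theo}\label{sympl}
Let $V$ be a rational vector space with basis $x_1,\ldots,x_{2n}$. On the exterior algebra $\Lambda V$ put $\partial_i=\partial/\partial x_i$, and let
$$
w=\sum_{i=1}^n x_ix_{n+i},\qquad \omega=\sum_{i=1}^n\partial_i\partial_{n+i}.
$$
Let $\Sp(V)$ be the stabilizer of $w$. It commutes with $\omega$, and the following hold.
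\begin{itemize}
\item[(a)] The map $\omega\colon\Lambda^{i+2}V\to\Lambda^iV$ is surjective for $i\le n-1$ and injective for $i\ge n-1$.
\item[(b)] The invariants in $\Lambda V$ have the basis $1,w,\ldots,w^n$, and $\omega(w^i)$ is a nonzero multiple of $w^{i-1}$ for $1\le i\le n$.
\item[(c)] There are no nonzero invariants in $\Sym^aV\otimes\Lambda V$ for $a\ge2$.
\end{itemize}
\end{theo}

For (c), note that $\Sym^aV$ is irreducible and self-dual, and that its highest weight is not a weight of $\Lambda V$.

\section{Multiplicative spectral sequences}

We first give a condition on a dg module which makes its spectral sequence multiplicative, even though the module need not be a dg algebra.

Let $(M,D)$ be a minimal finite free dg $R$-module. Suppose that it has a homogeneous basis consisting of an element $1$ of degree $0$ and elements $y_1,\ldots,y_b$ of degrees $q_1,\ldots,q_b\ge3$. Then $D1=0$. Let $I$ be the $R$-span of the $y_i$, let $e\colon M\to R$ be the coefficient of $1$, and put $\varphi=e\circ D$.

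\begin{defi}
Let $c\ge1$. We call $M$ \emph{$c$-admissible} if the basis can be chosen so that:
\begin{itemize}
\item[(A)] $\varphi(M)\subset\mm^c$;
\item[(B)] for every form $f$ of order $c$ there is an $R$-linear operator $h_f$ on $M$ of degree $2c-1$ with $Dh_f+h_fD=f$ and $h_f(I)\subset\mm M$.
\end{itemize}
\end{defi}

\begin{prop}\label{criterion}
Let $M$ be $c$-admissible, let $m\ge\max q_i+3$ be even, and let $X$ be the connected sum of the manifolds $S^{q_i}\times S^{m-q_i}$, $1\le i\le b$. Then $H^*(X;\ko)$ has a toral spectral sequence of rank $r$.
\end{prop}

\begin{proof}
Make $M=R\oplus I$ a graded commutative $R$-algebra by setting $I\cdot I=0$. Let $M^\vee=\operatorname{Hom}_R(M,R)$, with degrees shifted so that $|e|=m$. For $\lambda\in M^\vee$ and $x,y\in M$ put
$$
D\lambda=-(-1)^{|\lambda|}\lambda\circ D,\qquad(\lambda x)(y)=\lambda(xy).
$$
With $M^\vee\cdot M^\vee=0$, the minimal dg module $\widehat M=M\oplus M^\vee$ is isomorphic to $R\otimes H^*(X)$ as a graded algebra.

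The differential need not be a derivation. Consider its defect
$$
\Delta(u,v)=D(uv)-(Du)v-(-1)^{|u|}u\,Dv.
$$
It is $R$-bilinear and graded symmetric. It vanishes if one argument is $1$ or if both lie in $M^\vee$. For $\lambda\in M^\vee$ and $x,y\in M$ one has $\Delta(\lambda,x)(y)=(-1)^{|\lambda|}\lambda(\Delta(x,y))$. Hence, for $x,y\in I$ and $\lambda(1)=0$,
\begin{equation}\label{defect}
\begin{aligned}
\Delta(x,y)&=-\varphi(x)y-(-1)^{|x|}\varphi(y)x,\qquad\Delta(e,x)=0,\\
\Delta(\lambda,x)&=-(-1)^{|\lambda|}\bigl(\varphi(x)\lambda+(-1)^{|x|}\lambda(x)\varphi\bigr).
\end{aligned}
\end{equation}

Filter $\widehat M$ by $F^p=\mm^p\widehat M$, with $F^p=\widehat M$ for $p\le 0$, and set
$$
Z_s^p=F^p\cap D^{-1}F^{p+s},\quad B_s^p=F^p\cap DF^{p-s+1},\quad
\EE_s^p=\frac{Z_s^p+F^{p+1}}{B_s^p+F^{p+1}}.
$$
The differentials $d_s\colon\EE^p_s\to\EE_s^{p+s}$ are $R$-linear, and $\EE_1=R\otimes H^*(X)$ by minimality. In the Leray--Serre indexing $\EE_s$ is $E_{2s}$, and the odd differentials vanish. By (B), the finitely generated module $H(\widehat M)$ is annihilated by $\mm^c$, so $\EE_\infty$ is finite-dimensional. We show by induction on $s$ that $d_s$ is a derivation for the product inherited from $\EE_1$.

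\emph{The case $s<c$.} By (A) and \eqref{defect} we have $\Delta(F^p,F^q)\subset F^{p+q+c}$. Thus $Z_s^p\cdot Z_s^q\subset Z_s^{p+q}$ for $s\le c$, and the Leibniz rule holds for $s<c$.

\emph{The case $s=c$.} Fix $p,q\ge0$ and write $\equiv$ for congruence modulo $B_c^{p+q+c}+F^{p+q+c+1}$. We must show that $\Delta(Z_c^p,Z_c^q)\equiv0$. Both $1$ and $e$ lie in $Z^0_c$, and $\varphi$ vanishes on elements of even degree. By \eqref{defect} it is therefore enough to prove
\begin{equation}\label{goal}
\varphi(x)y\equiv\varphi(y)x,\qquad\varphi(x)\lambda\equiv\lambda(x)\varphi
\end{equation}
for homogeneous $x\in I\cap Z_c^p$, $y\in I\cap Z_c^q$ and $\lambda\in M^\vee\cap Z^q_c$ with $\lambda(1)=0$.

Write $\varphi(x)=\sum a_if_i$ with forms $f_i$ of order $c$ and homogeneous $a_i\in\mm^p$. Put $h=\sum a_ih_{f_i}$ and $x'=h(1)$. Then
$$
Dh+hD=\varphi(x),\qquad h(I)\subset F^{p+1},\qquad Dx'=\varphi(x)\cdot1.
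$$
The element $x'$ has odd degree, so $x'\in I\cap Z_c^p$. Define $y'\in I\cap Z^q_c$ from $\varphi(y)$ in the same way. Now
$$
\varphi(x)y=D(hy)+h(Dy).
$$
Here $hy\in F^{p+q+1}$, and $Dy$ is the sum of $\varphi(y)\cdot1$ and an element of $I\cap F^{q+c}$. It follows that $\varphi(x)y\equiv\varphi(y)x'$. The same argument with $y'$ in place of $y$ gives $\varphi(x)y'\equiv\varphi(y)x'$. Exchanging the roles of $x$ and $y$ gives $\varphi(y)x\equiv\varphi(x)y'$. These three congruences prove the first part of \eqref{goal}.

For the second part, write
$$
\varphi(x)\lambda=(\lambda\circ D)\circ h+(\lambda\circ h)\circ D.
$$
The first summand vanishes on $1$, because $\lambda(Dx')=\varphi(x)\lambda(1)=0$, and it maps $I$ into $\mm^{p+q+c+1}$. Further, $\lambda\circ h=\lambda(x')e+\mu$ with $\mu\in F^{p+q+1}$. Hence $\varphi(x)\lambda\equiv\lambda(x')\varphi$. The element $z=x-x'$ lies in $I\cap Z_c^p$ and satisfies $Dz\in I$. For a nonzero form $f$ of order $c$ we get
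$$
f\lambda(z)=(\lambda\circ D)(h_fz)+\lambda(h_fDz)\in\mm^{p+q+c+1}.
$$
So $\lambda(z)\in\mm^{p+q+1}$ and $\lambda(x')\varphi\equiv\lambda(x)\varphi$. This proves \eqref{goal}.

\emph{The case $s>c$.} The top row of $\EE_c$ is the free module $Re$. Let $f\ne0$ be a form of order $c$ and let $x_f$ be the class of $h_f(1)$. For $g\in R$, the Leibniz rule applied to $x_f\cdot ge=0$ gives $x_f\cdot d_c(ge)=fge$. Hence $d_c$ is injective on the top row, and this row of $\EE_{c+1}$ is zero. Consequently, for $s>c$ the product of any two classes in rows of positive degree vanishes.

Since $d_cx_f=f$, the bottom row of $\EE_{c+1}$ vanishes in filtration $\ge c$. So no $d_s$ with $s>c$ hits the bottom row. The Leibniz rule for these differentials now reduces to their $R$-linearity.
\end{proof}

\section{Twisted Koszul complexes}

From now on $\ko=\Q$, unless stated otherwise. Fix integers $k\ge2$ and $n\ge2k$, and put $r=2nk$. We index the variables by the pairs $a=(j,i)$ with $1\le j\le k$ and $1\le i\le2n$, and call $j(a)=j$ the \emph{block} of $a$. Consider the algebras
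\begin{gather*}
S=\Q[\tau_a],\qquad \nn=(\tau_a)\subset S,\qquad B=S/\nn^4,\qquad\Lambda=\Lambda[x_a],\\
N=\Lambda[\eps_1,\ldots,\eps_k]\otimes\Lambda[\beta_{ij}\colon 1\le i<j\le k],
\end{gather*}
where $|\tau_a|=2$, $|x_a|=1$, $|\eps_j|=3$ and $|\beta_{ij}|=5$. We set $\beta_{ji}=-\beta_{ij}$ and $\beta_{ii}=0$, and identify each element with the operator of left multiplication by it. Put $\partial_a=\partial/\partial x_a$ and
$$
\omega_j=\sum_{i=1}^n\partial_{j,i}\partial_{j,n+i},\quad
d_0=\sum_j\eps_j\omega_j,\quad
d_N=\sum_{i<j}\eps_i\eps_j\frac{\partial}{\partial\beta_{ij}},\quad d=d_0+d_N.
$$

\begin{defi}
The \emph{twisted Koszul complex} is the finite free dg $R$-module
$$
M=R\otimes B\otimes\Lambda\otimes N,\qquad D=\sum_a(t_a-\tau_a)\partial_a+d.
$$
\end{defi}

The operator $D$ has degree $1$. It is an odd element of the graded commutative algebra generated by the operators $t_a$, $\tau_a$, $\partial_a$, $\eps_j$ and $\partial/\partial\beta_{ij}$. Hence $D^2=0$.

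\begin{exam}
The factors of $M$ have the following meaning, which is not used in the proofs. Let $K$ be the 2-skeleton of a simplex on $r+3$ vertices. A generic $r$-dimensional subtorus of $T^{r+3}$ acts almost freely on $\zk$. Its equivariant cohomology is the quotient of the Cohen--Macaulay ring $\Q[K]$ by a linear system of parameters, which is $B$; see~\cite{BP}. So $R\otimes B\otimes\Lambda$ is a Koszul model of this action.

The algebra $(N,d_N)$ is a model of a bundle over $(S^3)^k$ whose fibre is a product of 5-spheres. In its cohomology the products $\eps_i\eps_j$ vanish, while the Massey products $\langle\eps_i,\eps_i,\eps_j\rangle=\pm[\eps_i\beta_{ij}]$ with $i\ne j$ are nontrivial. The two factors are coupled by $d_0$. If one takes $k=1$ and replaces $B$ by $\Q$, one obtains the module of Iyengar and Walker.
\end{exam}

Let $V_j$ be the span of the $x_a$ in block $j$, and let $C_j$ be the complex $(\Lambda V_j\otimes\Lambda[\eps_j],\eps_j\omega_j)$. Then $(\Lambda\otimes\Lambda[\eps],d_0)=C_1\otimes\cdots\otimes C_k$.

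\begin{prop}\label{rank}
One has $H^0(\overline M)=\Q$, $H^1(\overline M)=H^2(\overline M)=0$, and
$$
\dim H(\overline M)\le\binom{r+3}{3}\,2^{k(k-1)/2}\Bigl(\frac{4}{\sqrt{\pi n}}\Bigr)^k\,2^r.
$$
\end{prop}

\begin{proof}
The differential of $\overline M$ sends $x_a$ to $-\tau_a$ and is injective on $\Lambda^2$. This gives the first assertion.

Filtering $\overline M$ by the degree in $\tau$ and then by the degree in $\beta$, we find
$$
\dim H(\overline M)\le\dim B\cdot\dim\Lambda[\beta]\cdot\prod_j\dim H(C_j).
$$
By Theorem~\ref{sympl}(a), the kernel of $\omega_j$ on $\Lambda V_j$ has dimension $\binom{2n}{n}+\binom{2n}{n-1}$, and so does its cokernel. Hence, as in~\cite{IW},
$$
\dim H(C_j)=\binom{2n+2}{n+1}\le\frac{4^{n+1}}{\sqrt{\pi n}}.\qedhere
$$
\end{proof}

The next statement is the reason for introducing the $\beta_{ij}$. Its point is that the exponent $4$ does not depend on $k$.

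\begin{prop}\label{homotopy}
For every form $f\in R$ of order $4$ there is an $R$-linear operator $h_f$ on $M$ of degree $7$ with $[D,h_f]=f$, such that the induced operator $\overline h_f$ on $\overline M$ has the following properties:
\begin{itemize}
\item[(a)] $\overline h_f(\nn^2\overline M)=0$;
\item[(b)] there are cubic forms $g_a(\tau)$ such that $\overline h_f(\nu)=\sum_ag_a(\tau)x_a\nu$ for all $\nu\in N$.
\end{itemize}
\end{prop}

\begin{proof}
Put $u_a=t_a-\tau_a$ and $\ell_a=[\omega_{j(a)},x_a]$. Then $\ell_{j,i}=-\partial_{j,n+i}$ and $\ell_{j,n+i}=\partial_{j,i}$ for $i\le n$. Thus $\ell_a=\sum_bJ_{ab}\partial_b$ with a skew-symmetric block diagonal matrix $J$. We have
$$
[D,x_a]=u_a+\zeta_a,\quad\text{where }\zeta_a=\eps_{j(a)}\ell_a,\qquad[D,\beta_{ij}]=\eps_i\eps_j.
$$
Also $[D,\ell_a]=[D,\zeta_a]=0$ and $\zeta_a\zeta_b=-\eps_{j(a)}\eps_{j(b)}\ell_a\ell_b$. Therefore the operator
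$$
h_{ab}=u_bx_a-\zeta_ax_b-\beta_{j(a)j(b)}\ell_a\ell_b
$$
satisfies
$$
[D,h_{ab}]=u_b(u_a+\zeta_a)-\zeta_a(u_b+\zeta_b)+\zeta_a\zeta_b=u_au_b.
$$

Let $f_a$ be the partial derivatives of $f$. Since $f(\tau)=0$ in $B$, Taylor's formula gives
$$
f(t)=\sum_af_a(\tau)u_a+\sum_{a,b}q_{ab}(t,\tau)u_au_b
$$
in $R\otimes B$, with quadratic forms $q_{ab}=q_{ba}$. The derivations $f_a(\tau)\,\partial/\partial\tau_b$ preserve $\nn^4$, so the odd operator
$$
L=\sum_{a,b}\eps_{j(a)}J_{ab}\,f_a(\tau)\frac{\partial}{\partial\tau_b}
$$
acts on $M$. Only the term $-\sum_b\tau_b\partial_b$ of $D$ contributes to $[D,L]$, and one finds $[D,L]=-\sum_af_a(\tau)\zeta_a$. Hence
$$
h_f=\sum_af_a(\tau)x_a+L+\sum_{a,b}q_{ab}h_{ab}
$$
satisfies $[D,h_f]=f(t)$.

At $t=0$ each of the three summands raises the degree in $\tau$ by at least $2$. This proves (a). For $\nu\in N$ we have $L\nu=0$ and
$$
h_{ab}(\nu)=u_bx_a\nu-J_{ab}\eps_{j(a)}\nu.
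$$
The expression $J_{ab}\eps_{j(a)}$ is skew-symmetric in $a$ and $b$, so it disappears after summation against $q_{ab}$. This proves (b).
\end{proof}

\section{Cup products and higher obstructions}

To apply Proposition~\ref{criterion} we must show that $\overline h_f$ vanishes on the cohomology of $\overline M$ in positive degrees. We reduce this to classes coming from $N$, and then prove the main result.

For each $j$ we define the \emph{$j$-th weight} as follows. The generators $\tau_a$ and $x_a$ of block $j$ have weight $1$. The generator $\eps_j$ and the generators $\beta_{ij}$, $i\ne j$, have weight $2$. All other generators have weight $0$. The operators $d_0$, $d_N$ and
$$
\delta_j=-\sum_{j(a)=j}\tau_a\partial_a
$$
preserve all $k$ weights. All weights occurring in $N$ are at most $2k$. We write $(\eps)$ for the ideal generated by $\eps_1,\ldots,\eps_k$.

\begin{lemm}\label{stable}
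A cocycle of $(\Lambda\otimes N,d)$ which lies in $(\eps)$ and has all weights at most $2k+1$ is a coboundary.
\end{lemm}

\begin{proof}
By Theorem~\ref{sympl}(a), the cohomology of $C_j$ in weights $\le n+1$ lies in $\eps$-degree $0$. Since $2k+1\le n+1$, the K\"unneth formula shows that $d_0$ is exact in positive $\eps$-degrees in the weights under consideration.

Let $z$ be a cocycle as in the statement. Its component of highest degree in $\beta$ is a $d_0$-cocycle. So this component equals $d_0v$ for some $v$ of the same degree in $\beta$ and the same weights. The cocycle $z-dv$ again lies in $(\eps)$ and has lower degree in $\beta$. We conclude by induction.
\end{proof}

Let $P=S\otimes\Lambda\otimes N$, with the differential $\overline D=\sum_j\delta_j+d$. Then $\overline M=P/\nn^4P$. The group $G=\prod_j\Sp(V_j)$ acts on $P$, in the same way on the $\tau_a$ as on the $x_a$ and trivially on $N$. This action commutes with $\overline D$. Thus $P$ is a direct sum of subcomplexes, each of which is $G$-isotypic, has fixed weights, and is graded by the degree in $\tau$ as a vector space.

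Let $Z$ be the sum of those summands which are $G$-invariant and have all weights at most $2k$. It contains $N$. Let $F^sZ=Z\cap\nn^sP$, and let $F^sN=(\eps)^s$.

\begin{lemm}\label{invariants}
There is a chain map $\sigma\colon Z\to N$ which is the identity on $N$, preserves the filtrations, and induces a quasi-isomorphism of the associated graded complexes.
\end{lemm}

\begin{proof}
Let $S_j\subset S$ be generated by the variables of block $j$. By Theorem~\ref{sympl}(c), the invariants of $S_j\otimes\Lambda V_j$ have degree at most $1$ in $\tau$. By Theorem~\ref{sympl}(b), those of degree $0$ have a basis $W_0=1,W_1,\ldots,W_n$ with $\omega_jW_i=W_{i-1}$ for $i\ge1$. Those of degree $1$ are $\delta_j$-cocycles. By exactness of the Koszul complex they have the basis $\Theta_i=\delta_jW_i$, $1\le i\le n$. Both $W_i$ and $\Theta_i$ have weight $2i$. Putting $\Theta_0=0$, we have for $i\ge1$
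$$
\overline DW_i=\Theta_i+\eps_jW_{i-1},\qquad\overline D\Theta_i=\eps_j\Theta_{i-1}.
$$

Let $Z_j$ be the free $\Lambda[\eps_j]$-module on these invariants. Define a $\Lambda[\eps_j]$-linear map $\sigma_j\colon Z_j\to\Lambda[\eps_j]$ by $W_0\mapsto1$ and $\Theta_1\mapsto-\eps_j$, the other basis elements going to zero. It annihilates the image of $\overline D$. The tensor product of the $\sigma_j$ with the identity of $\Lambda[\beta]$ commutes with $d_N$. Its restriction to $Z$ is therefore a filtered chain map $\sigma$, which is the identity on $N$.

The differential of $\operatorname{gr}Z$ is $d_0+d_N$, and that of $\operatorname{gr}N$ is zero. After filtering by the degree in $\beta$, it is enough to check that $\operatorname{gr}\sigma$ is a quasi-isomorphism for $d_0$. The cohomology of $(Z_j,\eps_j\omega_j)$ has the basis
$$
W_0,\quad\Theta_1,\quad\eps_jW_n,\quad\eps_j\Theta_n.
$$
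The last two classes have weight $2n+2>2k$ and do not contribute to $Z$. The first two are mapped to a basis of $\Lambda[\eps_j]$. The K\"unneth formula completes the proof.
\end{proof}

\begin{lemm}\label{lifting}
Every class of positive degree in the image of the map $H(P/\nn^4P)\to H(P/\nn^2P)$ is represented by a cocycle of $N$ lying in $(\eps)$.
\end{lemm}

\begin{proof}
We treat the summands of $P$ separately. Let $W$ be a summand not contained in $Z$. There is an index $j$ such that either $\Sp(V_j)$ acts nontrivially on $W$, or the $j$-th weight of $W$ exceeds $2k$.

Let $\pi_j$ be the projection of $S_j\otimes\Lambda V_j$ onto the constants. Let $\kappa_j$ be the usual contraction of the Koszul complex: it is zero on the constants and equals $-\frac1w\sum_{j(a)=j}x_a\,\partial/\partial\tau_a$ on the part of $S_j\otimes\Lambda V_j$ of weight $w>0$. We extend both operators to $P$. They commute with $G$ and preserve the weights, and
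$$
[\overline D,\kappa_j]=1-\pi_j+\rho_j,\qquad\rho_j=\eps_j(\omega_j\kappa_j-\kappa_j\omega_j).
$$
The image of $\pi_j$ is $\Sp(V_j)$-invariant and has $j$-th weight at most $2k$, so $\pi_j=0$ on $W$. Hence $\rho_j$ commutes with $\overline D$ on $W$. Moreover $\rho_j^2=0$, because $\eps_j^2=0$. It follows that $\kappa=\kappa_j(1-\rho_j)$ satisfies $[\overline D,\kappa]=1$ on $W$. This operator lowers the degree in $\tau$ by at most $2$. If $y\in W$ and $\overline Dy\in\nn^4P$, then
$$
y-\overline D\kappa y=\kappa\overline Dy\in\nn^2P.
$$
So $W$ contributes nothing to the image.

It remains to consider $Z$. By Lemma~\ref{invariants}, the map $\sigma$ induces isomorphisms $H(Z/F^sZ)\to H(N/F^sN)$ for all $s$. Let $y$ be a cocycle of positive degree in $Z/F^4Z$. Write $\sigma y=\nu_0+\nu_1+\nu_2+\nu_3$ according to the degree in $\eps$. As $d_N$ raises this degree by exactly $2$, we have $d_N\nu_0=d_N\nu_1=0$. The products $\eps_i\eps_j$ with $i<j$ are linearly independent, so $d_N\nu_0=0$ forces $\nu_0$ to be a constant. Since $y$ has positive degree, $\nu_0=0$. Thus $y$ and $\nu_1\in N\subset Z$ have the same image in $H(N/F^2N)$, and hence the same class in $H(Z/F^2Z)$.
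\end{proof}

\begin{prop}\label{admissible}
The module $M_{\min}$ is $4$-admissible.
\end{prop}

\begin{proof}
By Propositions~\ref{minimal} and~\ref{rank}, $M_{\min}$ has a basis consisting of $1$ and elements $y_i$ of degree at least $3$.

Let $\psi\colon M\to R/\mm^4$ be the $R$-algebra map which sends $\tau_a$ to $t_a$ and sends $x_a$, $\eps_j$, $\beta_{ij}$ to zero. Then $\psi D=0$ and $\psi(1)=1$. After subtracting from each $y_i$ a suitable element of $\mm\cdot1$, we may assume that $\psi(y_i)=0$. Now $\psi D=0$ gives (A).

The operator $\overline h_f$ anticommutes with the differential of $\overline M$. By Proposition~\ref{homotopy}(a), the map it induces on $H(\overline M)$ factors through $H(P/\nn^2P)$. By Lemma~\ref{lifting} and Proposition~\ref{homotopy}(b), the image of a class of positive degree is represented by
$$
\sum_ag_a(\tau)x_a\nu,
$$
where $\nu$ is a cocycle of $N$ lying in $(\eps)$. Each $x_a\nu$ is a $d$-cocycle with all weights at most $2k+1$, so it is a $d$-coboundary by Lemma~\ref{stable}. Multiplication by a cubic form in $\tau$ is a chain map $(\Lambda\otimes N,d)\to\overline M$, because $\nn^4=0$ in $B$. Hence $\overline h_f$ vanishes on $H^{>0}(\overline M)$. Composing $h_f$ with the inclusion of $M_{\min}$ and the projection onto it, we obtain an operator satisfying (B).
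\end{proof}

\begin{theo}\label{main}
The following statements hold over $\Q$.
\begin{itemize}
\item[(a)] For $k\ge2$, $n\ge2k$ and $r=2nk$ there is a closed 2-connected manifold $X$, a connected sum of products of two spheres, such that $H^*(X)$ has a toral spectral sequence of rank $r$ and
$$
\dim H^*(X)\le2\binom{r+3}{3}\,2^{k(k-1)/2}\Bigl(\frac4{\sqrt{\pi n}}\Bigr)^k\,2^r.
$$
For fixed $k$ the right-hand side is $O(r^{3-k/2}\,2^r)$. In particular, it is less than $2^r$ if $k\ge7$ and $n$ is large.
\item[(b)] There is a constant $\gamma<2$ such that, for every sufficiently large $r$, some closed 2-connected manifold $X$ with $\dim H^*(X)\le\gamma^r$ has a toral spectral sequence of rank $r$ for $H^*(X)$.
\end{itemize}
\end{theo}

\begin{proof}
Apply Proposition~\ref{criterion} to $M_{\min}$, which is admissible by Proposition~\ref{admissible}. The resulting manifold has total Betti number $2\dim H(\overline M)$. So (a) follows from Proposition~\ref{rank}.

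For (b), fix an example $X_0$ from (a) of rank $r_0$ with $\dim H^*(X_0)=\gamma_0^{r_0}$ and $\gamma_0<2$. A tensor product of toral spectral sequences is again toral, and the ranks add. The Hopf action gives one of rank $1$ for $H^*(S^3)$. Write $r=qr_0+s$ with $0\le s<r_0$, and take $X=X_0^q\times(S^3)^s$. Then $\dim H^*(X)\le2^{r_0}\gamma_0^r$, so any $\gamma$ strictly between $\gamma_0$ and $2$ will do.
\end{proof}

\begin{rema}
We have not tried to minimize $r$. For instance, $k=10$ and $n=10^{11}$ give $\dim H^*(X)<2^r/25$ in (a).
\end{rema}

\begin{coro}
For all sufficiently large primes $p$ and all sufficiently large $r$ there is a first quadrant spectral sequence of algebras with
$$
E_2=H^*(B(\Z/p)^r;\F_p)\otimes H^*(X;\F_p),\qquad\dim E_\infty<\infty,
$$
where $X$ is a closed 2-connected manifold with $\dim H^*(X;\F_p)\le\gamma^r$.
\end{coro}

\begin{proof}
Consider the admissible module that gives $X_0$. The matrices of $D$ and of the $h_f$, where $f$ runs over the monomials of order $4$, involve only finitely many denominators. For a prime $p>2$ dividing none of them, reduction modulo $p$ gives a $4$-admissible module over $\F_p$. Proposition~\ref{criterion} and the proof of Theorem~\ref{main}(b) then apply over $\F_p$. Finally, tensor the spectral sequence with an exterior algebra on $r$ permanent cocycles of bidegree $(1,0)$.
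\end{proof}

We end by showing where these examples differ from spaces. The Borel construction of a $T^r$-space has a Sullivan model which is a commutative dg $R$-algebra. Any dg module homotopy equivalent to such a model inherits a chain map $\mu\colon M\otimes_RM\to M$ for which $y\mapsto\mu(y\otimes1)$ is homotopic to the identity. So does any direct summand containing $1$.

\begin{prop}\label{nonreal}
For $k\ge4$ the twisted Koszul complex $M$ has no such map $\mu$. Hence neither $M_{\min}$ nor the module $\widehat{M_{\min}}$ from the proof of Proposition~\ref{criterion} is a model of a torus action.
\end{prop}

\begin{proof}
Let $U$ be the set of indices $(j,i)$ with $i\le n$. Let $B_U\subset B$ be generated by the $\tau_a$ with $a\in U$, and put $M'=M/(t_a\colon a\notin U)M$. Every term of $\omega_j$ involves an index outside $U$. So
$$
C=R\otimes B_U\otimes\Lambda[x_a\colon a\in U]
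$$
is a subcomplex of $M$ containing $1$. The complex $M'\otimes_RC$ is the Koszul complex of the regular sequence $t_a-\tau_a$, $a\in U$, on $M'\otimes B_U$. It is therefore quasi-isomorphic to $M'/\mm^4M'$. If $\mu$ exists, the map $M'\to M'\otimes_RC$ has a left homotopy inverse, and so
\begin{equation}\label{inj}
H(M')\to H(M'/\mm^4M')\quad\text{is injective.}
\end{equation}

Let $\nu$ be the product of all generators of $N$. It is a cocycle, and it is not a coboundary in $N$ because $d_N$ lowers the degree in $\beta$. Let $g\in B_U$ be a nonzero cubic form. As $\nu\in F^kN$, Lemma~\ref{invariants} shows that $\nu$ is cohomologous in $P$ to a cocycle in $\nn^kP$. Substituting $-t$ for $\tau$ and then multiplying by $g(\tau)$ defines a chain map $P\to M$. Hence $g\nu$ is cohomologous in $M$ to a cocycle in $\mm^kM\subset\mm^4M$.

On the other hand, the nilpotent operator
$$
A=\sum_{(j,i)\in U}\eps_j\,\partial_{j,n+i}\,\frac{\partial}{\partial t_{j,i}}
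$$
acts on $M'$ and satisfies $[A,D]=-d_0$ and $[A,d_0]=0$. Thus
$$
\exp(A)\,D\,\exp(-A)=\sum_a(t_a-\tau_a)\partial_a+d_N.
$$
Follow $\exp(A)$ by the substitution $t_a\mapsto\tau_a$ for $a\in U$, $\tau_a\mapsto0$ for $a\notin U$, and $x_a\mapsto0$ for all $a$. This gives a chain map $M'\to(B_U\otimes N,d_N)$ which sends $g\nu$ to $g\nu$. So the class of $g\nu$ in $H(M')$ is nonzero, contradicting \eqref{inj}.
\end{proof}

\end{document}
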